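\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand\QQ{\mathbb{Q}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\cut}{cut}
\DeclareMathOperator{\Kn}{Kn}

\title{An exact schema for two-level polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A two-level polynomial is a sequence of polynomials $f_q(n)$ whose coefficients, read from the top, are polynomial in $q$ down to some depth. The schema of Bogart and Woods bounds this depth from below. We prove a schema that contains theirs, has weaker hypotheses, and gives the depth exactly, together with the first error. We then determine the exact depths of the chromatic, Tutte, characteristic, matching, and flow polynomials of grids and tori of every dimension. For instance, the chromatic polynomial of the grid $P_q^k$ has depth exactly $2q+4$ for $k\ge2$ and $q\ge3$, where the earlier schema gives $q$. We also answer the question of Bogart and Woods about flow polynomials of Kneser graphs, Johnson graphs, and powers of complete graphs.
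\end{abstract}

\section{Introduction}

How many leading coefficients of the chromatic polynomial of the $q\times q$ grid follow polynomial formulas in $q$? Does the answer change in three dimensions, or for the matching polynomial? Do the flow polynomials of Kneser graphs follow such formulas at all? These questions come from the work of Bogart and Woods \cite{BW} on \emph{two-level polynomials}. Their main theorem is a schema which certifies that the coefficients of a counting function are polynomial in $q$ down to a certain \emph{depth}. It does not say where polynomiality stops, and their experiments suggest that it can continue much further.

\begin{example}\label{ex:grid}
Let $P_q$ be the path on $q$ vertices, let $\times$ denote the Cartesian product, and write the chromatic polynomial of $P_q\times P_q$ as $\sum_r c_r(q)n^{q^2-r}$. By \cite[\S6]{BW}, there are polynomials $\phi_r$ with $c_r(q)=\phi_r(q)$ for $r\le q$. We will see that, for every $q\ge3$,
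\[
c_r(q)=\phi_r(q)\quad\text{for } r\le 2q+4,
\qquad
c_{2q+5}(q)=\phi_{2q+5}(q)+2(q-2).
\]
\end{example}

It is convenient to phrase the definitions with power series in $x=1/n$. Let $R$ be a commutative $\QQ$-algebra. Usually $R=\QQ$. For Tutte polynomials we take $R=\QQ[v]$, and for quasi-polynomials we take the ring of periodic functions of $n$. The \emph{order} $\ord F$ of a series is the least exponent of $x$ occurring in it, with $\ord 0=\infty$, and its \emph{leading coefficient} is the coefficient of that power. Sequences are indexed by the integers $q\ge q_0$, for some $q_0$.

\begin{definition}[\cite{BW}]
Let $g$ be a polynomial, let $f_q(n)=\sum_r c_r(q)n^{g(q)-r}$ have degree $g(q)$, and put $F_q=\sum_r c_r(q)x^r$. The sequence $f_q$ is a \emph{two-level (quasi-)polynomial} of \emph{depth function} $e$ if there is a series $\Phi\in R[q][[x]]$ such that $\ord\big(F_q-\Phi(q)\big)\ge e(q)+1$ for all $q$.
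\end{definition}

If $e(q)\to\infty$, then each coefficient of $\Phi$ is prescribed at all large $q$, so $\Phi$ is unique. Hence there is a largest depth function among those tending to infinity.

\begin{definition}
In this situation, the \emph{exact depth} of $f_q$ is $\ord\big(F_q-\Phi(q)\big)-1$. When it is finite, the \emph{first error} is the leading coefficient of $F_q-\Phi(q)$.
\end{definition}

The table shows some of the exact depths that we obtain. Here $C_q$ is the cycle, $k\ge2$, and $q\ge4$.
\[
\begin{array}{l|c|c}
 & P_q^k & C_q^k\\ \hline
\text{chromatic, bound in \cite{BW}} & q & q-2\\ \hline
\text{chromatic} & 2q+4 & q-2\\
\text{Tutte} & 2q+2 & q-2\\
\text{characteristic} & 2q+1 & q-1\\
\text{matching} & 2q+1 & 2q-1\\
\text{flow} & (2k-3)q-2 & (2k-2)q-2
\end{array}
\]
Bogart and Woods ask in \cite[\S9]{BW} whether the different graph polynomials have the same depth. They do not.

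The closest later work is by Bogart and Jim\'enez-Salazar \cite{BJ}. They prove that the chromatic and characteristic polynomials of every strongly polynomial graph sequence have infinite depth, and that $2q$ is a depth function for the characteristic polynomial of $P_q$. Grids and tori are not strongly polynomial. Eventual polynomiality of chromatic coefficients for tori was studied earlier by Schneider \cite{Sch}.

Our basic tool, M\"obius inversion of a logarithm, is classical. It is the linked-cluster expansion of statistical mechanics, and the multiplicative expansion of Tutte \cite{Tu} and Biggs \cite[Chapters 11--12]{Bi}, from which we also take the vanishing of terms on separable graphs; see also \cite{CF}. It underlies the finite-lattice method \cite{NE}, applied to chromatic polynomials in \cite{KE,SS,Ja}. In particular, a depth of about $2q$ for the planar grid is implicit in the orders of accuracy used in those computations. Our contributions are the general schema and the exact depths.

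In Section~\ref{sect:alg}, we show how exact depth behaves under logarithms and when several parameters grow together.

In Section~\ref{sect:schema}, we prove the schema (Theorem~\ref{thm:schema}) and deduce the schema of \cite{BW} from it.

In Section~\ref{sect:graph}, we treat the first four polynomials of the table. We do this for every product of paths and cycles with a strongly polynomial sequence (Theorem~\ref{thm:products}).

In Section~\ref{sect:flow}, we turn to flow polynomials. The schema answers the question posed in \cite[\S4.3]{BW} (Corollary~\ref{cor:kneser}). Grids and tori need further arguments (Theorem~\ref{thm:flowbox}). We also show that the theorem of \cite{BJ} fails for flows.

In Section~\ref{sect:future}, we describe what remains open.

\section{The algebra of exact depth}\label{sect:alg}

For monic polynomials, both the exact depth and the first error can be read from the logarithm.

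\begin{lemma}\label{lem:log}
If $F,\Phi\in1+xR[[x]]$, then $F-\Phi$ and $\log F-\log\Phi$ have the same order and the same leading coefficient.
\end{lemma}

\begin{proof}
We have $F-\Phi=\Phi\cdot\big(\exp(\log F-\log\Phi)-1\big)$.
\end{proof}

The next result lets us study a grid one direction at a time. It says that the errors in the separate directions add.

\begin{proposition}\label{prop:box}
Let $L(\mathbf m)\in R[[x]]$ be defined for integer vectors $\mathbf m=(m_1,\dots,m_d)$ with all $m_i\ge q_0$. Let $D_1,\dots,D_d$ be integer-valued functions tending to infinity. Suppose that for each $i$, and each choice of the coordinates other than $m_i$, there is $\Lambda\in R[m_i][[x]]$, whose $x^r$ coefficient has degree at most $r$, such that
\[
L(\mathbf m)-\Lambda(m_i)=a_i(\mathbf m)\,x^{D_i(m_i)}+O\big(x^{D_i(m_i)+1}\big),\qquad a_i(\mathbf m)\in R.
\]
\begin{enumerate}
\item[(a)] There is a unique $\widehat L\in R[m_1,\dots,m_d][[x]]$ each of whose coefficients agrees with that of $L$ when all $m_i$ are large. Its $x^r$ coefficient is obtained from that of $L$ by interpolation at finitely many points, which depend only on $r$, $q_0$, and the $D_i$.
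\item[(b)] Let $q\ge q_0$, $\mathbf q=(q,\dots,q)$, $D=\min_iD_i(q)$, and $J=\{i: D_i(q)=D\}$. Suppose that for each $i\in J$, the restriction of $a_i$ to $m_i=q$ is a polynomial in the other coordinates. Then
\[
L(\mathbf q)-\widehat L(\mathbf q)=\sum_{i\in J}a_i(\mathbf q)\,x^D+O(x^{D+1}).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Fix $r$, and let $L_r$ be the $x^r$ coefficient of $L$. Choose $N\ge r$, and choose $M\ge q_0$ such that $D_i(m)>r$ for all $i$ and all $m\ge M$. Let $I_i$ be the operator of Lagrange interpolation in $m_i$ at $M,\dots,M+N$. At these nodes $L_r$ agrees with the $x^r$ coefficient of $\Lambda$, so $(1-I_i)L_r$ is the $x^r$ coefficient of $L-\Lambda$. Put $\widehat L_r=I_1\cdots I_dL_r$. This is a polynomial, and
\[
L_r-\widehat L_r=\sum_{i=1}^d I_1\cdots I_{i-1}(1-I_i)L_r .
\]
The operators $I_1,\dots,I_{i-1}$ act with $m_i$ held fixed. So the $i$-th term vanishes when $m_i\ge M$. This proves (a), and shows that $\widehat L_r$ does not depend on $M$ or $N$.

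For (b), take $r\le D$ and take $N$ larger than the degrees of the polynomials in the hypothesis. On $m_i=q$, the function $(1-I_i)L_r$ equals $a_i$ if $r=D$ and $i\in J$, and is zero otherwise. In both cases $I_1,\dots,I_{i-1}$ leave it unchanged.
\end{proof}

\section{Two examples and an exact schema}\label{sect:schema}

\subsection{Trees and cycles}

The schema of \cite{BW} writes $F_q$ as a sum over objects, and asks for the number of objects of each type to be polynomial in $q$. Two examples show what is gained by expanding $\log F_q$ instead.

\begin{example}
Let $f_q$ be the chromatic polynomial of an arbitrarily chosen tree on $q$ vertices. The natural objects are subgraphs, and even the number of two-edge paths need not be polynomial in $q$. Yet $\log F_q=(q-1)\log(1-x)$. After taking logarithms, only single edges have to be counted.
\end{example}

\begin{example}
The chromatic polynomial of $C_q$ is $(n-1)^q+(-1)^q(n-1)$, so
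\[
\log F_q=q\log(1-x)+(-1)^qx^{q-1}+O(x^q).
\]
The edges contribute the first term, and the whole cycle contributes the rest. A cycle of a given length occurs for just one $q$, so the polynomial that eventually counts it is zero. This miscount accounts for the exact depth $q-2$ and the first error $(-1)^q$.
\end{example}

\subsection{The schema}

Let $X$ be a finite set. Suppose we have finitely many \emph{objects} $O$, each with a \emph{term} $t(O)\in xR[[x]]$ and a nonempty \emph{foundation} $A(O)\subseteq X$. For $A\subseteq X$ put
\[
Z(A)=1+\sum_{O:\,A(O)\subseteq A}t(O),
\qquad
w(A)=\sum_{B\subseteq A}(-1)^{\abs{A\setminus B}}\log Z(B).
\]
We call $w(A)$ the \emph{weight} of $A$.

\begin{definition}
A set $A\subseteq X$ \emph{splits} if it has proper subsets $A_1,A_2$ such that
\[
Z(B)\,Z(B\cap A_1\cap A_2)=Z(B\cap A_1)\,Z(B\cap A_2)\quad\text{for all }B\subseteq A.
\]
A nonempty set that does not split is an \emph{atom}.
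\end{definition}

We state the schema for monic sequences. This loses nothing, since replacing $f_q$ by $n^{g(q)+1}+f_q$ replaces $F_q$ by $1+xF_q$ and shifts every depth by one.

\begin{theorem}\label{thm:schema}
Let $f_q$ be monic (quasi-)polynomials whose degree is a polynomial in $q$. Suppose the following.
\begin{enumerate}
\item[(T1)] For each $q$ there are a finite set $X_q$ and \textbf{objects} as above with $F_q=Z(X_q)$.
\item[(T2)] Some of the subsets of the sets $X_q$, including all \textbf{atoms}, are sorted into \textbf{types}. Each type $T$ has a series $w_T\in xR[q][[x]]$ such that $w(A)=w_T(q)$ for every $A\subseteq X_q$ of type $T$.
\item[(T3)] For each $r$, only finitely many types have \textbf{codegree} $\ord w_T$ at most $r$.
\end{enumerate}
Let $\omega_T(q)$ be the number of subsets of $X_q$ of type $T$. Choose any polynomials $\widehat\omega_T\in\QQ[q]$, and put
\[
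\Delta_q=\sum_T\big(\omega_T(q)-\widehat\omega_T(q)\big)\,w_T(q).
\]
\begin{enumerate}
\item[(a)] The sequence $f_q$ is a two-level (quasi-)polynomial of depth function $\ord\Delta_q-1$, with $\Phi=\exp\sum_T\widehat\omega_Tw_T$.
\item[(b)] If each $\omega_T(q)$ equals $\widehat\omega_T(q)$ for all large $q$, then $\ord\Delta_q\to\infty$, the exact depth is $\ord\Delta_q-1$, and the first error is the leading coefficient of $\Delta_q$.
\end{enumerate}
\end{theorem}

We first record the two properties of weights that make the schema usable.

\begin{lemma}\label{lem:weights}
If $A$ splits, then $w(A)=0$. For every $A$,
\begin{equation}\label{eq:cover}
w(A)=\sum_{j\ge1}\frac{(-1)^{j-1}}{j}\sum_{\substack{(O_1,\dots,O_j):\\ A(O_1)\cup\dots\cup A(O_j)=A}}t(O_1)\cdots t(O_j).
\end{equation}
\end{lemma}

\begin{proof}
If $A$ splits, then for $B\subseteq A$ we have
\[
\log Z(B)=\log Z(B\cap A_1)+\log Z(B\cap A_2)-\log Z(B\cap A_1\cap A_2).
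\]
Each term on the right ignores some element of $A$, so its alternating sum over $B$ vanishes. For \eqref{eq:cover}, expand $\log Z(B)$ as a sum over tuples of objects, group the tuples by the union of their foundations, and apply M\"obius inversion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:schema}]
By M\"obius inversion, Lemma~\ref{lem:weights}, and (T2),
\[
\log F_q=\sum_{A\subseteq X_q}w(A)=\sum_T\omega_T(q)w_T(q).
\]
By (T3), the sum $\sum_T\widehat\omega_Tw_T$ converges in $xR[q][[x]]$. So $\Phi$ is well defined and $\log F_q-\log\Phi(q)=\Delta_q$. Lemma~\ref{lem:log} now gives (a).

Under the hypothesis of (b), fix $r$. For large $q$, the finitely many types of codegree at most $r$ are all counted correctly, so $\ord\Delta_q>r$. Thus the depth tends to infinity, $\Phi$ is the unique series in the definition of exact depth, and Lemma~\ref{lem:log} gives (b).
\end{proof}

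\begin{corollary}
Theorem~\ref{thm:schema} implies the schema of \cite[\S3.2]{BW}.
\end{corollary}

\begin{proof}
As the bookkeeping in \cite[\S3.2]{BW} shows, their hypotheses (S1)--(S9) for a depth function $e$ provide the following data. The series $F_q$ is a finite sum over objects. The objects fall into classes $C$, finitely many of each codegree $d_C$. An object of class $C$ contributes $\tau_C(q)$, where $\tau_C\in x^{d_C}R[q][[x]]$. The number $\nu_C(q)$ of such objects equals a polynomial $\widehat\nu_C(q)$ whenever $e(q)\ge d_C$.

Apply Theorem~\ref{thm:schema} to $1+xF_q$. Let $X_q$ be the set of objects itself, with $A(O)=\{O\}$ and $t(O)=x\tau_C(q)$. The type $T$ of a nonempty subset records the number $b_C$ of its members in each class. Formula \eqref{eq:cover} gives (T2), with $\ord w_T\ge\sum_Cb_C(d_C+1)$, and (T3) follows. We have $\omega_T=\prod_C\binom{\nu_C}{b_C}$, and we choose $\widehat\omega_T=\prod_C\binom{\widehat\nu_C}{b_C}$. These can differ at $q$ only if $b_C\ge1$ for some class with $d_C\ge e(q)+1$. Hence $\ord\Delta_q\ge e(q)+2$. So $1+xF_q$ has depth function $e+1$, and $F_q$ has depth function $e$.
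\end{proof}

\begin{remark}
The hypotheses of part (b) are also necessary, for a formal reason. Given a monic two-level polynomial whose depth tends to infinity, take $X_q=\{1,2\}$ and three objects arranged so that $Z(\{1\})=\Phi(q)$, $Z(\{2\})=F_q/\Phi(q)$, and $Z(X_q)=F_q$. Then $X_q$ splits. Put all the sets $\{1\}$ in one type, and give each set $\{2\}$ a type of its own.
\end{remark}

For matroids we can identify the leading term of every weight.

\begin{lemma}\label{lem:matroid}
Let $X$ be the ground set of a loopless matroid. Let the objects be the nonempty $S\subseteq X$, with foundation $S$ and term $v^{\abs S}x^{\rk S}$. If the restriction to $A$ is disconnected, then $A$ splits. If it is connected and nonempty, then
\[
w(A)=v^{\abs A}x^{\rk A}+O(x^{\rk A+1}).
\]
\end{lemma}

\begin{proof}
The first claim holds because $Z$ is multiplicative over direct sums. For the second, consider a tuple $(S_1,\dots,S_j)$ in \eqref{eq:cover} with $j\ge2$, and put $S'=S_2\cup\dots\cup S_j$. By submodularity,
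\[
\sum_i\rk S_i\ge\rk S_1+\rk S'\ge\rk A+\rk(S_1\cap S').
\]
If the left side equals $\rk A$, then $S_1$ and $S'$ are disjoint and their ranks add up to $\rk A$. This contradicts connectedness.
\end{proof}

\section{Graph polynomials with finite depth}\label{sect:graph}

Graphs are simple and have at least one vertex, unless stated otherwise. For $G=(V,E)$ we consider the series
\[
Z(G)=\sum_{S\subseteq E}v^{\abs S}x^{\rk S},\qquad
Z(G)=\det(I-x\mathbf A_G),\qquad
Z(G)=\sum_{\text{matchings }S}(-x^2)^{\abs S},
\]
where $\rk$ is the rank in the cycle matroid and $\mathbf A_G$ is the adjacency matrix. After multiplication by $n^{\abs V}$, these are the Tutte polynomial (in its Potts form), the characteristic polynomial, and the matching polynomial. The first becomes the chromatic polynomial at $v=-1$. By the \emph{Tutte case} we mean that $v$ is an indeterminate or a rational number other than $0$ and $-1$.

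In each case we take $X=E$. The objects are nonempty edge sets: arbitrary ones, those whose components are edges and cycles \cite[Chapter 7]{Bi}, and matchings, respectively. The term of an object depends only on its isomorphism type, and finitely many isomorphism types give terms of each order. Since $Z$ is multiplicative over components, every atom is connected.

\subsection{One path or cycle}

We view $H\times P_m$ and $H\times C_m$ as $m$ \emph{layers}, each a copy of $H$. The edges between two consecutive layers form a \emph{gap}. Define
\[
\kappa(H)=\sum_{\{a,b\}}\abs{N(a)\cap N(b)}^2,
\]
summed over pairs of distinct nonadjacent vertices, where $N$ denotes the neighborhood. Thus $\kappa(H)=0$ exactly when $H$ is a disjoint union of cliques.

\begin{proposition}\label{prop:strips}
Let $H=(V,E)$ be any graph, and let $G_m$ be $H\times P_m$ $(m\ge1)$ or $H\times C_m$ $(m\ge3)$. Then $\log Z(G_m)=\Lambda(m)+\Delta_m$, where $\Lambda$ is affine in $m$ and $\Delta_m$ is as follows, up to higher powers of $x$.
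\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{l|c|c}
 & H\times P_m & H\times C_m\\ \hline
\text{Tutte} & \abs E\,v^{2m+4}(1+v)^m\,x^{2m+3} & \abs V\,v^m\,x^{m-1}\\
\text{chromatic} & \kappa(H)\,x^{2m+5} & (-1)^m\abs V\,x^{m-1}\\
\text{characteristic} & -\abs V\,x^{2m+2} & -2\abs V\,x^{m}\\
\text{matching} & -\abs V\,x^{2m+2} & \abs V\,x^{2m}
\end{array}
\]
Whenever an entry of the table is zero, $\Delta_m=0$.
\end{proposition}

\begin{proof}
We apply the schema with parameter $m$, sorting connected edge sets into types by translation. Let $W_\ell$ be the total weight of the connected edge sets of $H\times P_{\ell+1}$ that meet all $\ell$ gaps. The estimates below show that the orders of these weights grow with $\ell$, and likewise for sets that wrap around a cycle. This gives (T3).

A type meeting $\ell$ gaps occurs $\max(m-\ell,0)$ times in $H\times P_m$, so we take $\widehat\omega_T=m-\ell$. It occurs $m$ times in $H\times C_m$ if $\ell<m$, and otherwise not at all, so there we take $\widehat\omega_T=m$. Each connected edge set meeting all gaps of $H\times C_m$ gets its own type, with $\widehat\omega_T=0$; let $W_m^\circ$ be their total weight. Then $\Lambda=\sum_T\widehat\omega_Tw_T$ is affine, and
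\begin{equation}\label{eq:delta}
\Delta_m=\sum_{\ell>m}(\ell-m)W_\ell\quad\text{for paths},
\qquad
\Delta_m=W_m^\circ-m\sum_{\ell\ge m}W_\ell\quad\text{for cycles}.
\end{equation}

\emph{Tutte polynomial.} Let $\ell\ge2$. By Lemma~\ref{lem:matroid}, only $2$-connected edge sets contribute to $W_\ell$. Such a set has at least two edges in each gap. So it has at least two vertices in each layer, and rank at least $2\ell+1$. If equality holds, it uses the same pair $\{a,b\}$ in each layer. It must contain the edge $ab$ in both end layers, and may contain it or not in each of the $\ell-1$ inner layers. Therefore
\[
W_\ell=\abs E\,v^{2\ell+2}(1+v)^{\ell-1}x^{2\ell+1}+O(x^{2\ell+2}),
\]
and $W_\ell=0$ if $E$ is empty. A set contributing to $W_m^\circ$ has at least $m$ vertices, with equality only for the cycles $\{a\}\times C_m$. So $W_m^\circ=\abs Vv^mx^{m-1}+O(x^m)$. Now \eqref{eq:delta} gives the first row, and at $v=-1$ it gives the chromatic entry for cycles.

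\emph{Chromatic polynomial of $H\times P_m$.} Here the leading term above vanishes, and we change foundations. Keep the objects $S$, but let the foundation of $S$ be its vertex set. Write $w'$ for the new weights. By \eqref{eq:cover}, $w'(B)$ is the sum of $w(A)$ over the edge sets $A$ with vertex set $B$. Hence $W_\ell$ is the sum of $w'(B)$ over the vertex sets $B$ meeting both end layers, and Lemma~\ref{lem:matroid} gives $\ord w'(B)\ge\abs B-1$.

Now $Z(B)$ is the normalized chromatic polynomial of the subgraph induced on $B$. If two graphs are glued along a clique, the chromatic polynomial of the result is the product of theirs divided by that of the clique. The same holds for all induced subgraphs of the result. So $B$ splits whenever it has a separating clique, possibly empty.

Let $\ell\ge2$, and let $B$ be an atom meeting both end layers. Write $B_0,\dots,B_\ell\subseteq V$ for its layers. Each gap borders an inner layer, and the copy of $B_i\cap B_{i+1}$ in that inner layer separates the two end layers of $B$. So $B_i\cap B_{i+1}$ is not a clique: it contains two nonadjacent vertices. Also every vertex of $B$ has at least two neighbors in $B$. It follows that $B_0$ and $B_\ell$ each contain an edge, and so have at least three vertices. Thus $\abs B\ge2\ell+4$.

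If $\abs B=2\ell+4$, then all inner layers equal one nonadjacent pair $\{a,b\}$, and each end layer consists of $a$, $b$, and a common neighbor. There are $\kappa(H)$ such sets. Each induces a cycle of even length $2\ell+4$, so Lemma~\ref{lem:matroid} gives $w'(B)=x^{2\ell+3}+O(x^{2\ell+4})$. Hence
\[
W_\ell=\kappa(H)x^{2\ell+3}+O(x^{2\ell+4}),
\]
and \eqref{eq:delta} gives the entry. If $H$ is a disjoint union of cliques, then all layers of a connected $B$ are cliques. So there are no such atoms, and $\Delta_m=0$.

\emph{Characteristic and matching polynomials.} First let $H=K_1$. Let $\alpha=1+O(x^2)$ and $\beta=x^2+O(x^4)$ be the roots of $z^2-z+x^2$. The standard recurrences give
\[
Z(P_m)=\frac{\alpha^{m+1}-\beta^{m+1}}{\alpha-\beta}
\]
for both polynomials. They give $Z(C_m)=\alpha^m+\beta^m-2x^m$ for the characteristic polynomial and $Z(C_m)=\alpha^m+\beta^m$ for the matching polynomial. Taking logarithms yields the four entries.

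For general $H$, the connected sets with no edge inside a layer contribute to \eqref{eq:delta} exactly $\abs V$ times the value for $K_1$. Any other set $A$ in \eqref{eq:delta} has an edge inside a layer, and meets at least $m+1$ gaps for paths or $m$ gaps for cycles. For matchings, \eqref{eq:cover} gives $\ord w(A)\ge2\abs A$, which is at least $2m+4$ or $2m+2$, respectively. For the characteristic polynomial, we use
\[
\log\det(I-x\mathbf A_G)=-\sum_{j\ge1}\operatorname{tr}(\mathbf A_G^j)\,x^j/j.
\]
It shows that $\ord w(A)$ is at least the length of a shortest closed walk with edge set $A$. For paths this is at least $2m+3$, since the walk crosses each of its gaps twice. For cycles it is at least $m+1$. So these sets contribute only higher powers of $x$.
\end{proof}

\begin{remark}
Since $\kappa(P_3)=1$, the chromatic polynomial of $P_3\times P_q$ has exact depth $2q+4$ for all $q\ge1$. This explains the value $14$ found by computer for $q=5$ in \cite[\S9]{BW}. For $q\le4$ the depth is reported there as infinite. In that range $2q+4$ is at least the degree $3q$, so the first error occurs at a negative power of $n$.
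\end{remark}

\subsection{Arbitrary products}

A graph sequence $H_q$ is \emph{strongly polynomial} \cite{HJ} if, for every fixed graph, the number of its copies in $H_q$ is a polynomial in $q$; see \cite[\S3]{BJ} for this form of the definition. Examples are constant sequences, complete graphs, Kneser graphs $\Kn(q,k)$, Johnson graphs $J(q,k)$, and Cartesian products of these. So the next theorem covers all the Cartesian products proposed in \cite[\S6]{BW}.

\begin{theorem}\label{thm:products}
Let $H_q$ be strongly polynomial, and let $G_q=H_q\times P_q^{k_1}\times C_q^{k_2}$ with $k_1+k_2\ge1$. The four polynomials of $G_q$ are two-level polynomials, with the following exact depths for every $q\ge3$.
\[
\begin{array}{l|cccc}
 & \text{Tutte}&\text{chromatic}&\text{characteristic}&\text{matching}\\ \hline
k_2=0 & 2q+2&2q+4&2q+1&2q+1\\
k_2\ge1 & q-2&q-2&q-1&2q-1
\end{array}
\]
The only exceptions have $(k_1,k_2)=(1,0)$. There the Tutte depth is infinite when $H_q$ has no edges, and the chromatic depth is infinite when $H_q$ is a disjoint union of cliques.
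\end{theorem}

\begin{proof}
Let $\Gamma(\mathbf m)$ be the product of $k_1$ paths and $k_2$ cycles with independent sizes $m_i\ge3$. For each $q$, put $L^{(q)}(\mathbf m)=\log Z(H_q\times\Gamma(\mathbf m))$. Apply Proposition~\ref{prop:strips} in direction $i$, with $H$ the product of all the other factors. This verifies the hypothesis of Proposition~\ref{prop:box}, with functions $D_i$ that do not depend on $q$.

For fixed $\mathbf m$, the sequence $H_q\times\Gamma(\mathbf m)$ is strongly polynomial: sort the copies of a given graph by their projections to $H_q$. Each coefficient of $Z$ is a finite linear combination of subgraph counts, so each coefficient of $L^{(q)}(\mathbf m)$ is a polynomial in $q$. By Proposition~\ref{prop:box}(a), the same is true of $\Phi(q)=\exp\widehat L^{(q)}(q,\dots,q)$.

If $k_2\ge1$, then the least $D_i(q)$ is attained exactly in the cycle directions. Otherwise it is attained in all directions. In either case the relevant $a_i$ are polynomials in the other sizes. This is clear for vertex and edge counts. For $\kappa$, it follows from $\kappa(P_m)=m-2$ and the identity
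\[
\kappa(H\times H')=\kappa(H)\abs{V(H')}+\abs{V(H)}\kappa(H')+8\abs{E(H)}\abs{E(H')},
\]
whose last term counts the two diagonals of each product of two edges.

The relevant values $a_i(\mathbf q)$ are equal to one another, and are nonzero outside the stated exceptions. Proposition~\ref{prop:box}(b) and Lemma~\ref{lem:log} give the table. The exceptions follow from the last sentence of Proposition~\ref{prop:strips}.
\end{proof}

The proof also gives the first error. For the chromatic polynomial of $P_q^k$ with $k\ge2$ it is $k\,\kappa(P_q^{k-1})$, which establishes Example~\ref{ex:grid}.

\section{Flow polynomials}\label{sect:flow}

Let $c(G)$ be the number of components of a multigraph $G=(V,E)$. A \emph{bond} is a minimal nonempty edge cut, and $\rho(S)=\abs S-c(G-S)+c(G)$ is the rank function of the bond matroid. In this section we put
\[
Z(G)=\sum_{S\subseteq E}(-x)^{\abs S}x^{1-c(G-S)}=x^{1-c(G)}\sum_{S\subseteq E}(-1)^{\abs S}x^{\rho(S)}.
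\]
The flow polynomial of $G$ is $n^{\abs E-\abs V+1}Z(G)$. If $G$ has a bridge, then $Z(G)=0$. Otherwise $Z(G)=x^{1-c(G)}(1+O(x))$.

For a connected graph $H$ and $j\in\{1,2\}$, let $\lambda_j(H)$ be the least size of an edge cut with at least $j$ vertices on each side. Let $N_j(H)$ be the number of such least cuts that are bonds, that is, whose two sides are connected. Thus $\lambda_1$ is the edge connectivity, and $N_1>0$.

\subsection{Kneser, Johnson, and other highly connected graphs}

\begin{theorem}\label{thm:connected}
Let $G_q$ be connected graphs whose numbers of vertices and edges are polynomials in $q$. Suppose that $3\le\lambda_1(G_q)\to\infty$. Then their flow polynomials form a two-level polynomial with $\Phi(q)=(1-x)^{\abs{E(G_q)}}$ and exact depth $\lambda_1(G_q)-2$.
\end{theorem}

\begin{proof}
Use the schema and Lemma~\ref{lem:matroid} for the bond matroid, with $v=-1$. Write $\lambda=\lambda_1(G_q)$. The single edges form one type, of weight $\log(1-x)$, and their number is a polynomial.

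Any other set $A$ that is connected in the matroid contains a bond. So $G_q-A$ has $c\ge2$ components. At least $\lambda$ edges leave each of them, so $\abs A\ge c\lambda/2$ and
\[
\rho(A)\ge\lambda-1+(c-2)(\lambda-2)/2.
\]
Thus $\rho(A)\ge\lambda-1$, with equality exactly for the bonds of size $\lambda$. Give each such $A$ its own type, with $\widehat\omega_T=0$. Since $\lambda\to\infty$, (T3) holds, and $\Delta_q=(-1)^\lambda N_1(G_q)x^{\lambda-1}+O(x^\lambda)$.
\end{proof}

The edge connectivity of a connected vertex-transitive graph equals its degree, by a theorem of Mader; see \cite[\S3.3]{GR}. This answers the question in \cite[\S4.3]{BW}.

\begin{corollary}\label{cor:kneser}
Fix $k\ge1$, and let $q$ range over the values for which the graph is connected of degree at least three. The flow polynomials of $\Kn(q,k)$, $J(q,k)$, and $K_q^k$ are two-level polynomials, of exact depths
\[
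\binom{q-k}{k}-2,\qquad k(q-k)-2,\qquad k(q-1)-2.
\]
\end{corollary}

In view of \cite{BJ}, one might hope that strong polynomiality alone forces the depth to tend to infinity. It does not.

\begin{example}
Take the disjoint union of cliques of sizes $2+(2i-q)^2$, for $0\le i\le q$. The number of copies of a connected graph in it is a sum over $i$ of a polynomial in $i$ and $q$. Since counts of connected subgraphs determine all subgraph counts polynomially, this sequence is strongly polynomial. It remains so after we add a vertex adjacent to all the others. Call the result $G_q$.

The flow polynomial of $G_q$ is the product of those of its blocks $K_{3+(2i-q)^2}$. The coefficient of $x$ in $Z(K_s)$ is $-\binom s2$ for $s\ge4$, but it is $-1$ for $s=3$. So $c_1(q)+\abs{E(G_q)}$ is $2$ for even $q$ and $0$ for odd $q$. Already $c_1(q)$ is not eventually polynomial.
\end{example}

\subsection{One path or cycle}

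For products with a path or cycle, it is easier to find the error directly than to list atoms. Flow polynomials of particular lattice strips were computed by Chang and Shrock \cite{CS}. We need the leading error for an arbitrary cross-section.

\begin{proposition}\label{prop:flowcycle}
Let $H$ be connected with at least two vertices, and let $\lambda=\lambda_1(H)$. There are $\theta,\theta'\in1+x\QQ[[x]]$ such that, for all $m\ge3$,
\[
Z(H\times C_m)=x\theta^m+(1-x)\theta'^{\,m}+(-1)^{m\lambda}N_1(H)\,x^{m\lambda-1}+O(x^{m\lambda}).
\]
\end{proposition}

\begin{proof}
Given a set $S$ of deleted edges, call a layer \emph{whole} if its own remaining edges still connect it, and \emph{broken} otherwise.

Suppose all layers are broken. Choose within $S$ a bond of each layer, and let $S'$ be their union. Each component of $(H\times C_m)-S'$ meets every layer, so there are at most two. Hence $\rho(S)\ge\rho(S')\ge m\lambda-1$. Equality forces $S'$ to be the same minimum cut of $H$ in every layer. The graph $(H\times C_m)-S'$ is then bridgeless, so equality also forces $S=S'$. These sets $S$ therefore contribute $(-1)^{m\lambda}N_1(H)x^{m\lambda-1}+O(x^{m\lambda})$.

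Otherwise the whole layers divide the cycle into segments. Formally, a \emph{segment} of length $j\ge1$ is an edge set $S$ of $H\times P_{j+1}$ that has no edge in layer $0$, and for which layers $1,\dots,j-1$ are broken and layer $j$ is whole. Its term is $(-1)^{\abs S}x^{\rho(S)}$. Call it \emph{linked} if its end layers remain connected to each other. Let $K_j$ be the sum of the terms of all segments of length $j$, and $K'_j$ the sum for the linked ones. Since $H\times P_2$ is bridgeless, $K_1$ and $K_1'$ are $1+O(x)$. Deleting a bond of each broken layer leaves $H\times P_{j+1}$ connected through layer $0$. So $K_j$ and $K_j'$ have order at least $(j-1)\lambda$.

Put $K(z)=\sum_jK_jz^j$. The sum of the products of terms over all arrangements of segments around the cycle is
\[
Y(K)=\sum_{s\ge1}\frac ms\,[z^m]K(z)^s=-m\,[z^m]\log\big(1-K(z)\big).
\]
If $b$ segments of an arrangement are not linked, then the whole layers lie in $\max(b,1)$ components. So its contribution to $Z$ is the product of its terms if $b=0$, and $x$ times that product if $b\ge1$. The total is $xY(K)+(1-x)Y(K')$.

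By successive approximation, there is $\theta\in1+x\QQ[[x]]$ with $\theta=\sum_jK_j\theta^{1-j}$. Then
\[
1-K(z)=(1-\theta z)\Big(1+\sum_{j\ge1}z^j\sum_{i>j}K_i\theta^{j-i}\Big).
\]
The $z^j$ coefficient of the second factor has order at least $j\lambda$. Hence $Y(K)=\theta^m+O(x^{m\lambda})$. The same argument applies to $K'$.
\end{proof}

For paths we use a transfer matrix on set partitions. The observation that partitions with singletons can be discarded for flows appears in Jacobsen and Salas \cite[\S3.4]{JS}. It is the reason that $\lambda_2$ replaces $\lambda_1$.

\begin{proposition}\label{prop:flowpath}
Let $H$ be connected with at least four vertices, and let $\lambda=\lambda_2(H)$. There are $\gamma,\theta\in1+x\QQ[[x]]$ such that, for all $m\ge2$,
\[
Z(H\times P_m)=\gamma\theta^{m-2}+(-1)^{m\lambda}N_2(H)\,x^{m\lambda-1}+O(x^{m\lambda}).
\]
\end{proposition}

\begin{proof}
Let $\Pi$ be the set of partitions of $V(H)$ with no singleton block, and let $\top$ be the one-block partition. Write $\abs\pi$ for the number of blocks of $\pi$, and $\cut\pi$ for the number of edges between its blocks. Merging two adjacent blocks lowers $\cut\pi$, so
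\begin{equation}\label{eq:cut}
\cut\pi\ge\lambda+\abs\pi-2\qquad(\pi\in\Pi,\ \pi\ne\top).
\end{equation}

\emph{The transfer matrix.} For partitions $\pi,\pi'$, form $G_j(\pi,\pi')$ from $H\times P_{j+2}$ by deleting the edges inside the two end layers, and identifying the vertices of those layers according to $\pi$ and $\pi'$. If either partition has a singleton, this graph has a bridge and its $Z$ vanishes. On the $\QQ((x))$-vector space with basis $\Pi$, define a symmetric bilinear form by $\langle\pi,\pi'\rangle=Z(G_0(\pi,\pi'))$.

Let $\pi\in\Pi$ and $j\ge1$. Delete from the first gap of $G_j(\pi,\pi')$ the edges indexed by $U\subseteq V(H)$, and delete $S\subseteq E(H)$ from the next layer. The remaining edges of this gap and layer connect the layer according to some partition $\sigma$. They leave isolated the $b(U)$ blocks of $\pi$ contained in $U$. For $\sigma\in\Pi$, put
\[
M_{\sigma\pi}=\sum_{(U,S)\text{ giving }\sigma}(-x)^{\abs U+\abs S}x^{-b(U)},
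\qquad
u_\sigma=\sum_{S:\ H-S\text{ has components }\sigma}(-x)^{\abs S}.
\]
By induction, $Z(G_j(\pi,\pi'))=\langle M^j\pi,\pi'\rangle$. Reflecting $G_1$ shows that $M$ is self-adjoint. Summing first over the edges deleted from the two end layers, we get
\[
Z(H\times P_m)=\langle M^{m-2}u,u\rangle .
\]

In the definition of $M_{\sigma\pi}$ we have $b(U)\le\abs U/2$, and $S$ contains every edge between blocks of $\sigma$. So a term has order at least $\cut\sigma$, with equality only if $U$ is empty and $S$ consists of exactly those edges. In that case $\pi$ refines $\sigma$. Hence
\begin{equation}\label{eq:M}
M_{\sigma\pi}=
\begin{cases}
(-x)^{\cut\sigma}+O(x^{\cut\sigma+1})&\text{if }\pi=\sigma,\\
O(x^{\cut\sigma})&\text{if $\pi$ properly refines $\sigma$},\\
O(x^{\cut\sigma+1})&\text{otherwise.}
\end{cases}
\end{equation}
Similarly, $u_\sigma=(-x)^{\cut\sigma}+O(x^{\cut\sigma+1})$ if all blocks of $\sigma$ are connected, and $u_\sigma=0$ otherwise.

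\emph{Removing the dominant eigenvalue.} Modulo $x$, the matrix $M$ sends every basis vector to $\top$. By Hensel's lemma it has a simple eigenvalue $\theta\in1+x\QQ[[x]]$. There are right and left eigenvectors $\xi$ and $\eta$ over $\QQ[[x]]$ with $\xi_\top=\eta_\top=1$ and $\xi\equiv\top\pmod x$. From $\theta\xi=M\xi$ and \eqref{eq:M}, we get $\xi_\sigma=O(x^{\cut\sigma+1})$ for $\sigma\ne\top$.

Since $\eta(\xi)$ is a unit, we can write $u=a\xi+u'$ with $a\in\QQ[[x]]$ and $u'\in\ker\eta$. By self-adjointness and the simplicity of $\theta$, the functional $\langle\xi,\cdot\rangle$ is a multiple of $\eta$. Therefore
\[
Z(H\times P_m)=\gamma\theta^{m-2}+\varepsilon_m,
\qquad \gamma=a^2\langle\xi,\xi\rangle,
\qquad \varepsilon_m=\langle M^{m-2}u',u'\rangle .
\]
The vectors $\tilde\pi=\pi-\eta_\pi\top$, for $\pi\ne\top$, form a basis of $\ker\eta$. In this basis, $u'$ has coordinates $u'_\sigma=u_\sigma+O(x^{\cut\sigma+1})$. The restriction of $M$ has entries $\widetilde M_{\sigma\pi}=M_{\sigma\pi}-\eta_\pi M_{\sigma\top}$, which again satisfy \eqref{eq:M}.

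\emph{The error.} We have
\[
\varepsilon_m=\sum_{\pi_1,\dots,\pi_m\ne\top}u'_{\pi_1}\,\widetilde M_{\pi_2\pi_1}\cdots\widetilde M_{\pi_{m-1}\pi_{m-2}}\,\langle\tilde\pi_{m-1},\tilde\pi_m\rangle\,u'_{\pi_m}.
\]
Pairings involving $\top$ come from connected graphs, so $\langle\tilde\pi,\tilde\sigma\rangle=\langle\pi,\sigma\rangle+O(1)$. For a given term, let $c$ be the number of components of $G_0(\pi_{m-1},\pi_m)$. Then $c\le\min(\abs{\pi_{m-1}},\abs{\pi_m})$, and by \eqref{eq:cut} the term has order at least
\[
\sum_i\cut\pi_i+1-c\ \ge\ m\lambda+\sum_i\big(\abs{\pi_i}-2\big)+1-c .
\]
The right side is at least $m\lambda$ if $c=1$, and at least $m\lambda+c-3$ if $c\ge2$.

So a term of order less than $m\lambda$ has $c=2$, and every $\pi_i$ has two blocks and $\cut\pi_i=\lambda$. Then $c=2$ gives $\pi_{m-1}=\pi_m$, and \eqref{eq:M} gives $\pi_1=\dots=\pi_{m-1}$. The factor $u'_{\pi_1}$ forces both blocks to be connected. There are $N_2(H)$ such partitions $\pi$. For each, $G_0(\pi,\pi)$ is bridgeless with two components, so the term is $(-x)^{m\lambda}x^{-1}(1+O(x))$. This evaluates $\varepsilon_m$. Finally $\gamma\in1+x\QQ[[x]]$, because $Z(H\times P_m)=1+O(x)$ and $\varepsilon_m=O(x)$.
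\end{proof}

By these propositions, the flow polynomial of $H\times C_q$ has exact depth $\lambda_1(H)q-2$. That of $H\times P_q$ has exact depth at least $\lambda_2(H)q-2$, with equality if and only if $N_2(H)>0$.

\subsection{Grids and tori}

\begin{theorem}\label{thm:flowbox}
Let $H$ be a fixed connected graph, let $k_1+k_2\ge2$, and let $G_q=H\times P_q^{k_1}\times C_q^{k_2}$. Let $\mu$ be the smaller of
\[
\lambda_2\big(H\times P_q^{k_1-1}\times C_q^{k_2}\big)\quad\text{and}\quad\lambda_1\big(H\times P_q^{k_1}\times C_q^{k_2-1}\big),
\]
omitting an expression that has a negative exponent. For large $q$, the number $\mu$ is constant, and the flow polynomials of $G_q$ form a two-level polynomial of exact depth $\mu q-2$.

If $H=K_1$, this holds for all $q\ge4$, with $\mu=2k_1-3$ if $k_2=0$ and $\mu=k_1+2k_2-2$ otherwise.
\end{theorem}

To combine the directions, we need to count least cuts in a cross-section.

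\begin{lemma}\label{lem:cuts}
Let $\Gamma$ be a product of $d\ge1$ paths and cycles of sizes $m_1,\dots,m_d$.
\begin{enumerate}
\item[(a)] Let $H$ be connected and $j\in\{1,2\}$. When all $m_i$ are large, $\lambda_j(H\times\Gamma)$ is constant, and $N_j(H\times\Gamma)$ is positive and polynomial in the $m_i$.
\item[(b)] When all $m_i\ge4$, $\lambda_1(\Gamma)$ is the minimum degree, and $N_1(\Gamma)$ is polynomial in the $m_i$. If moreover all factors are paths, then $\lambda_2(\Gamma)=2d-1$, and $N_2(\Gamma)$ is positive and polynomial.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $\delta$ be the minimum degree of $H\times\Gamma$. Some edge has ends of degrees $\delta$ and at most $\delta+1$, so $\lambda_1\le\lambda_2\le2\delta-1$. Every cut attaining $\lambda_1$ is a bond. The same is true for $\lambda_2$. Indeed, a disconnected side either has a component with at least two vertices, which gives a smaller cut, or is an independent set, which gives a cut of size at least $2\delta$.

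It remains to show that, for fixed $s$ and large $m_i$, the number of $s$-edge bonds with at least $j$ vertices on each side is a polynomial that is always zero or always positive. In direction $i$, the ends of the $s$ edges lie in $t_i\le2s$ layers. The other layers form $g_i$ nonempty runs, with $1\le g_i\le2s+1$. Changing the lengths of these runs, while keeping them nonempty, affects neither whether the edges form a bond nor whether a side is a single vertex. So the bonds fall into finitely many patterns.

In each cycle direction, mark one of the $t_i$ layers as a starting point; this counts each bond $t_i$ times. Each marked pattern then contributes
\[
\prod_{i}\binom{m_i-t_i-1}{g_i-1}\prod_{\text{cycles }i}\frac{m_i}{t_i},
\]
which is a positive polynomial when all $m_i>4s$.

(b) For $d=1$ we have $N_1(P_m)=m-1$, $N_1(C_m)=\binom m2$, and $N_2(P_m)=m-3$, and the values of $\lambda_j$ are clear. Let $d\ge2$, and argue by induction. Put $\epsilon_i=1$ for a path and $\epsilon_i=2$ for a cycle, so the minimum degree is $\delta=\sum_i\epsilon_i$. Given a cut, call an axis-parallel line \emph{mixed} if it meets both sides. A mixed line in direction $i$ contains at least $\epsilon_i$ cut edges. If every direction has two mixed lines, the cut has size at least $2\delta$.

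Otherwise some direction $i$ has at most one mixed line. If both sides contain a full line in that direction, then every layer is cut, and the size is at least $4(\delta-\epsilon_i)$. This exceeds $\delta$, and it exceeds $2d-1$ if all factors are paths. In the remaining case one side $Y$ is a proper subset of a single line, and the size is at least $\abs Y(\delta-\epsilon_i)+\epsilon_i$.

So $\lambda_1=\delta$, attained only by isolating a vertex of minimum degree. The number of these is polynomial in the $m_i$. If all factors are paths, then $\lambda_2=2d-1$, attained only when $Y$ is one of the $d\,2^d$ edges at a corner.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:flowbox}]
Give the paths and cycles independent sizes $m_i$, and let $L(\mathbf m)$ be $\log Z$ of the product. In direction $i$, apply Proposition~\ref{prop:flowcycle} or~\ref{prop:flowpath} to the product of the other factors, and let $\lambda^{(i)}$ and $N^{(i)}$ be the cut size and count that appear. The logarithms of $\gamma\theta^{m-2}$ and of $x\theta^m+(1-x)\theta'^{\,m}$ have $x^r$ coefficients that are polynomials in $m$ of degree at most $r$. By Lemmas~\ref{lem:log} and~\ref{lem:cuts}(a), Proposition~\ref{prop:box} applies for large $q_0$, with
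\[
D_i(m)=\lambda^{(i)}m-1,\qquad a_i=(-1)^{\lambda^{(i)}m_i}N^{(i)}.
\]
The least $D_i(q)$ is $\mu q-1$. The corresponding $a_i(\mathbf q)$ are nonzero and all have the sign $(-1)^{\mu q}$. They cannot cancel, so the exact depth is $\mu q-2$.

For $H=K_1$, use Lemma~\ref{lem:cuts}(b) and $q_0=4$. If $k_2=0$, every direction has $\lambda^{(i)}=2(k_1-1)-1$. If $k_2\ge1$, the cycle directions have $\lambda^{(i)}=k_1+2k_2-2$. The cross-section of a path direction then has $\lambda_2\ge\lambda_1=k_1+2k_2-1$. So we may take $D_i(m)=(k_1+2k_2-1)m-1$ there, and these directions do not attain the minimum.
\end{proof}

\section{Future directions}\label{sect:future}

For products of a fixed connected graph with paths and cycles, one case is left. If $N_2(H)=0$, as for the star $K_{1,3}$, we know that the exact depth of the flow polynomial of $H\times P_q$ exceeds $\lambda_2(H)q-2$, but we have not determined it. Is it always $\lambda_2(H)q+O(1)$?

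We have also treated only Cartesian products. The schema applies to tensor and strong products, but their smallest long atoms need not be cycles, and the leading terms of their weights need not share a sign. It would be interesting to know whether the exact depth of the chromatic polynomial of a $q\times\dots\times q$ box in an arbitrary periodic graph, when finite, is eventually linear in $q$ on each residue class of some modulus.

\end{document}
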